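\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}

\title[Two-cardinal incompactness at singular cardinals]{The failure of two-cardinal compactness and completeness at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I prove that it is consistent, relative to a supercompact cardinal, that the logic with the quantifier ``there are at least $\aleph_{\omega+1}$ many'' is neither countably compact nor computably axiomatizable. In the model, there is a computable first-order theory with no model of type $(\aleph_{\omega+1},\aleph_\omega)$, although each of its finite parts has one. The validities of the logic can be made to compute any set of natural numbers given in advance. The failure is specific to the singular cardinal, for in the same model the gap-one transfer theorem holds at every regular cardinal. If $\mu$ is any singular strong limit cardinal with a strongly compact cardinal between $\cf\mu$ and $\mu$, then both failures can be produced for the pair $(\mu^+,\mu)$ by c.c.c.\ forcing. This gives the incompactness at a singular cardinal that Shelah had sought in his study of gap-one identities.
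\end{abstract}

\maketitle

\section{Introduction}

The cardinality quantifiers, introduced by Mostowski~\cite{Mostowski}, are among the oldest additions to first-order logic. In the logic $L(Q_\alpha)$, the assertion $Q_\alpha x\,\varphi(x)$ says that at least $\aleph_\alpha$ many individuals satisfy $\varphi$. The first things one wants to know about such a logic are whether it is \emph{countably compact}, so that a countable theory has a model whenever its finite parts do, and whether it has a \emph{completeness theorem}, in the minimal sense that its validities are computably enumerable.

For successor cardinals, Fuhrken~\cite{Fuhrken} reduced these questions to first-order model theory. A structure with a distinguished unary predicate $P$ has \emph{type} $(\lambda,\mu)$ if it has size $\lambda$ and $P$ has size $\mu$. The pair $(\lambda,\mu)$ is countably compact if a countable first-order theory has a model of that type whenever its finite parts do. The quantifier ``at least $\mu^+$ many'' corresponds to the gap-one pair $(\mu^+,\mu)$.

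The classical results are positive. Fuhrken~\cite{Fuhrken} and Vaught~\cite{Vaught} established countable compactness and completeness for $L(Q_1)$, and Keisler~\cite{Keisler} found a simple complete system of axioms. Vaught's two-cardinal theorem~\cite{MorleyVaught} says that a countable theory with a model of type $(\mu^+,\mu)$ has one of type $(\aleph_1,\aleph_0)$. Chang~\cite{Chang} proved the converse for regular $\mu$ under the $\GCH$, and Jensen~\cite{Jensen} proved it for singular $\mu$ under the $\GCH$ and $\square_\mu$. In the constructible universe, therefore, all the logics $L(Q_{\alpha+1})$ are countably compact and all have the same validities. Schmerl~\cite{Schmerl} surveys this work.

Large cardinals can make the transfer from $(\aleph_1,\aleph_0)$ to $(\mu^+,\mu)$ fail for singular $\mu$. But a failure of transfer says only that two logics differ, and it leaves open whether each has its own compactness and completeness theorem. Shelah~\cite{Shelah71} showed that the compactness of a pair of cardinals is a matter of its \emph{identities}, the finite patterns that no coloring can avoid. He later used this to prove that $(\aleph_2,\aleph_0)$ can fail to be countably compact~\cite{Shelah604}. For gap one, he investigated in~\cite{Shelah824} the identities of $(\mu^+,\mu)$ when $\mu$ is a singular strong limit cardinal with a compact cardinal between $\cf\mu$ and $\mu$. His stated hope was that this would lead to the consistency of an incompact pair $(\mu^+,\mu)$, but he did not obtain one. To my knowledge, both the compactness problem and the completeness problem have remained open for every singular $\mu$.

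In this article I show that both have consistently negative answers, already for $\mu=\aleph_\omega$. I shall exhibit a sequence of identities that hold in Shelah's setting and that are independent of one another, in the sense that any selection of them can be destroyed by c.c.c.\ forcing while the rest survive. Furthermore, they can be destroyed finitely many at a time without any single coloring avoiding them all. The forcing adds many reals, so $\mu$ is no longer a strong limit in the extension.

Two ideas come from earlier work. The plan of forcing colorings that omit finitely many identities each, and then amalgamating conditions to show that no coloring omits them all, is that of Shelah~\cite{Shelah604}. The use of a large cardinal to confine the colors of $\mu^+$ many points to a small set, and the indirect choice of the collapse that brings $\mu$ down to $\aleph_\omega$, follow Magidor and Shelah~\cite{MagidorShelah}. What is new here is the family of identities, together with the amalgamation and canonization lemmas that establish their independence.

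\section{Two-cardinal models as colorings}\label{Section.Colorings}

The main result, proved in section~\ref{Section.Failure}, is the following.

\begin{maintheorem*}
Assume that the $\GCH$ holds and that there is a supercompact cardinal, and let $X$ be any set of natural numbers. Then there is a forcing extension with the following properties.
\begin{enumerate}
\item There is a computable first-order theory with no model of type $(\aleph_{\omega+1},\aleph_\omega)$, although each of its finite parts has one. The logic $L(Q_{\omega+1})$ is not countably compact.
\item The set $X$ is many-one reducible to the set of first-order sentences true in all models of type $(\aleph_{\omega+1},\aleph_\omega)$, and also to the set of validities of $L(Q_{\omega+1})$. In particular, if $X$ is not computably enumerable, then neither are these sets.
\item For every infinite regular cardinal $\nu$, a countable theory has a model of type $(\nu^+,\nu)$ if and only if it has one of type $(\aleph_1,\aleph_0)$.
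\end{enumerate}
\end{maintheorem*}

The hypothesis is consistent relative to a supercompact cardinal~\cite{Menas}. By statement (3), the cardinal $\aleph_{\omega+1}$ is the first successor cardinal of the extension whose quantifier fails to be countably compact.

Let me describe the theories that will be used. Fix an infinite cardinal $\mu$. By a \emph{coloring} I shall mean a function $c$ defined on the pairs $\xi<\gamma<\mu^+$, taking at most $\mu$ values, such that $\xi\mapsto c(\xi,\gamma)$ is one-to-one for each $\gamma$. There are such functions, since every $\gamma<\mu^+$ has size at most $\mu$. A \emph{partial coloring} is the same, except that it may be defined on only some of the pairs.

Any two \emph{distinct} colors $i,j$ of a partial coloring $c$ determine a directed graph. Namely, there is an arrow $\zeta\to\zeta'$ when some ordinal $\gamma>\zeta,\zeta'$, called a \emph{witness} for the arrow, has
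$$c(\zeta,\gamma)=i\qquad\text{and}\qquad c(\zeta',\gamma)=j.$$
For $n\geq2$, an \emph{$n$-bypass} for $c$ consists of distinct colors $i,j$ and ordinals $\zeta_0,\ldots,\zeta_n$ such that in this graph
$$\zeta_0\to\zeta_1\to\cdots\to\zeta_n\qquad\text{and}\qquad\zeta_0\to\zeta_n.$$
The ordinals $\zeta_0,\ldots,\zeta_n$ need not be distinct, and they may come in any order.

Now take the language with a binary relation $<$, a unary predicate $P$ and a binary function $c$. For any set $F\of\{2,3,\ldots\}$, let $T_F$ be the theory asserting that
\begin{itemize}
\item $<$ is a linear order;
\item for each $y$, the map $x\mapsto c(x,y)$ is an injection of $\{x\mid x<y\}$ into $P$;
\item there is no $n$-bypass, with one axiom for each $n\in F$.
\end{itemize}

\begin{lemma}[Translation lemma]\label{Lemma.Translation}
The following are equivalent.
\begin{enumerate}
\item $T_F$ has a model of type $(\mu^+,\mu)$.
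\item $T_F$ has a model of size at least $\mu^+$ in which $P$ has size at most $\mu$.
\item There is a coloring with no $n$-bypass for any $n\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
($1\to2$) Immediate.

($2\to3$) In such a model each point has at most $\mu$ predecessors. So the downward closure of a set of size at most $\mu$ has size at most $\mu$, and every such set has a strict upper bound. There is consequently an increasing sequence of length $\mu^+$, and the restriction of $c$ to it is the desired coloring.

($3\to1$) Rename the colors as ordinals below $\mu$, let $c(x,y)=0$ for $x\geq y$, and take the structure $\langle\mu^+,<,\mu,c\rangle$.
\end{proof}

When $\mu^+=\aleph_\alpha$, statement (2) says exactly that $T_F$ together with the sentence
\begin{equation}\label{Equation.Size}
Q_\alpha x\,(x=x)\ \wedge\ \neg Q_\alpha x\,P(x)
\end{equation}
is satisfiable in $L(Q_\alpha)$.

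\section{Forcing to omit bypasses}\label{Section.Forcing}

Fix an infinite cardinal $\mu$ and a coloring $e$ with values in a set $K$ of size $\mu$. For convenience, I take $K$ to contain no ordinals. Fix also a sequence
$$F_0\of F_1\of F_2\of\cdots\of\{2,3,\ldots\}.$$
The aim is to add for each $m$ a refinement of $e$ that has no $n$-bypass for $n\in F_m$.

A condition in the forcing $\Pbb$ is a finite partial function $p$, assigning natural numbers to triples $(m,\xi,\gamma)$ with $m<\omega$ and $\xi<\gamma<\mu^+$, such that for each $m$ the partial coloring
$$c^p_m(\xi,\gamma)=\bigl(e(\xi,\gamma),\,p(m,\xi,\gamma)\bigr)$$
has no $n$-bypass for any $n\in F_m$. The conditions are ordered by extension.

\begin{lemma}\label{Lemma.Generic-colorings}
The forcing $\Pbb$ adds for each $m$ a coloring with no $n$-bypass for any $n\in F_m$.
\end{lemma}

\begin{proof}
Suppose that $(m,\xi,\gamma)\notin\dom p$, and extend $p$ by giving this triple a value not in the range of $p$. The resulting color occurs only at the pair $(\xi,\gamma)$. A new bypass would have this as one of its two colors, and so all its arrows would have witness $\gamma$. Since $e(\cdot,\gamma)$ is one-to-one, there is at most one such arrow. It is not a loop, since the two colors are distinct. So there is no path $\zeta_0\to\zeta_1\to\zeta_2$, and the extension is a condition.

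It follows that for a generic filter $G$, the function $\bigcup_{p\in G}c^p_m$ is defined on all pairs. Its values lie in $K\times\omega$, and any bypass for it would appear already in a single condition.
\end{proof}

The essential question is when several conditions have a common extension. Let me introduce some terminology for the way in which they may overlap.

A \emph{listing} of a condition $p$ is a finite one-to-one sequence $a$ whose entries include $\xi$, $\gamma$ and $e(\xi,\gamma)$ for every $(m,\xi,\gamma)\in\dom p$. It may have other entries as well. The \emph{shape} of $(p,a)$ consists of the length of $a$ and the finite set of all tuples $(m,l,l',l'',d)$ such that
$$p\bigl(m,a(l),a(l')\bigr)=d\qquad\text{and}\qquad e\bigl(a(l),a(l')\bigr)=a(l'').$$
The positions $l''$ occurring here are the \emph{color positions} of the shape. There are only countably many shapes.

An \emph{edge} is a pair $\varepsilon=(\varepsilon_0,\varepsilon_1)$ with $\varepsilon_0<\varepsilon_1<\omega$. A \emph{flag} is a pair $f=(\varepsilon,s)$, consisting of an edge $\varepsilon$ and a \emph{side} $s\in\{0,1\}$. The \emph{vertex} of this flag is the number $\varepsilon_s$. Suppose that we have a sequence $a_f$ for each flag $f$, all of the same finite length. This array is \emph{canonical} if each position $l$ can be assigned one of the six \emph{kinds}
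$$\text{constant},\quad\text{side},\quad\text{vertex},\quad\text{vertex-side},\quad\text{edge},\quad\text{edge-side}$$
in such a way that $a_f(l)=a_{f'}(l')$ if and only if $l=l'$ and the flags $f,f'$ agree in the attributes named by the kind of $l$. For the constant kind, no agreement is required. In particular, every object appearing in a canonical array has a well-defined position.

Finally, for $n\geq2$ let
$$E_n=\{(0,1),(1,2),\ldots,(n-1,n)\}\cup\{(0,n)\}.$$
This is the directed graph of an $n$-bypass.

\begin{lemma}[Amalgamation lemma]\label{Lemma.Amalgamation}
Suppose that for each flag $f$ we have a condition $p_f$ with a listing $a_f$, all of the same shape. Suppose also that the array of listings is canonical, and that every color position has constant or side kind. For $n\geq2$, let
$$q=\bigcup\{\,p_{(\varepsilon,s)}\mid\varepsilon\in E_n,\ s\in\{0,1\}\,\}.$$
If $q$ is not a condition, then some position has vertex kind, and $n\in F_m$ for some $m$ occurring in the shape.
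\end{lemma}

\begin{proof}
First, $q$ is a function, because a triple in the domain of two of the conditions has its ordinals at the same positions in both listings, and then the shape determines its value. So if $q$ is not a condition, there are $m$ occurring in the shape and $r\in F_m$ such that $c^q_m$ has an $r$-bypass $\zeta_0,\ldots,\zeta_r$, with distinct colors $i=(u,d)$ and $j=(u',d')$.

Fix a flag $f_0$, and fold the array onto it by the map $\varphi(a_f(l))=a_{f_0}(l)$. Since all the shapes are the same,
$$c^q_m(\zeta,\gamma)=(u,d)\quad\text{implies}\quad c^{p_{f_0}}_m(\varphi\zeta,\varphi\gamma)=(\varphi u,d),$$
and similarly for $(u',d')$. If $(\varphi u,d)\neq(\varphi u',d')$, then $\varphi\zeta_0,\ldots,\varphi\zeta_r$ would be an $r$-bypass in the condition $p_{f_0}$, which is impossible. So $d=d'$, and $u,u'$ are distinct objects with the same position $l''$. This color position must therefore have side kind. Let $s$ be the side on which its entry is $u$, so that its entry is $u'$ on side $1-s$. Every pair of color $i$ thus comes from a flag of side $s$, and every pair of color $j$ from a flag of side $1-s$.

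If $\zeta\to\zeta'$ is an arrow of the bypass with witness $\gamma$, then
$$e(\varphi\zeta,\varphi\gamma)=\varphi u=\varphi u'=e(\varphi\zeta',\varphi\gamma),$$
and so $\varphi\zeta=\varphi\zeta'$. Hence all the points $\zeta_0,\ldots,\zeta_r$ have the same position $l$. The point $\zeta_1$ is the head of one arrow and the tail of another, and so it appears on both sides. Thus $l$ has constant, vertex or edge kind.

Consider any arrow of the bypass, and let $l'$ be the position of a witness for it. The witness appears on both sides, and so $l'$ also has constant, vertex or edge kind. Since $(m,l,l',l'',d)$ belongs to the shape, for every flag $f$ we have
\begin{equation}\label{Equation.Color}
e\bigl(a_f(l),a_f(l')\bigr)=a_f(l''),
\end{equation}
where the right-hand side is $u$ or $u'$ according to the side of $f$. This excludes all but one combination of kinds.
\begin{itemize}
\item If each of $l,l'$ has constant or edge kind, then the flags $((0,1),0)$ and $((0,1),1)$ give the same arguments in~\eqref{Equation.Color}, but different values.
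\item If each of $l,l'$ has constant or vertex kind, then the same happens for the flags $((1,2),0)$ and $((0,1),1)$.
\item If $l$ has edge kind and $l'$ has vertex kind, then the flags $((0,1),0)$ and $((0,2),0)$ give the same second argument and the same value, but different first arguments. This contradicts the fact that $e$ is a coloring.
\end{itemize}
So $l$ has vertex kind and $l'$ has edge kind.

The witness of each arrow therefore determines an edge $\varepsilon\in E_n$, and the arrow goes from $a_{(\varepsilon,s)}(l)$ to $a_{(\varepsilon,1-s)}(l)$. The objects at position $l$ correspond one-to-one to the vertices. So the bypass yields a directed walk of length $r$, together with an edge from its first point to its last, either in $E_n$ or in the reverse of $E_n$. These two graphs are isomorphic, so consider $E_n$. The edge $(0,n)$ cannot occur in a directed walk of length at least $2$, and so the walk leads from some $v$ to $v+r$. Since $r\geq2$ and $(v,v+r)\in E_n$, we have $r=n$. Thus $n\in F_m$.
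\end{proof}

\begin{corollary}\label{Corollary.ccc}
The forcing $\Pbb$ has the countable chain condition.
\end{corollary}

\begin{proof}
Given uncountably many conditions, choose a listing of each. By the $\Delta$-system lemma and further thinning, there are two of them, $(p,a)$ and $(p',a')$, with the same shape and such that $a(l)=a'(l')$ implies $l=l'$. Assign $(p,a)$ to every flag of side $0$ and $(p',a')$ to every flag of side $1$. This is a canonical array in which every position has constant or side kind. So $p\cup p'$ is a condition by lemma~\ref{Lemma.Amalgamation}.
\end{proof}

\section{Canonical arrays at the successor of a singular cardinal}\label{Section.Canonical}

I shall now show that large cardinals produce canonical arrays. Throughout this section, $\mu$ is a singular strong limit cardinal and $U$ is a $(\cf\mu)^+$-complete ultrafilter on a set $\Omega$. The phrase \emph{almost every} refers to $U$, and functions on $\Omega$ need be defined only almost everywhere. We are also given a set $I\of\mu^+$ of size $\mu^+$ and a set $Z_{\xi\eta}\in U$ for each $\xi<\eta$ in $I$.

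\begin{lemma}[Canonization lemma]\label{Lemma.Canonization}
Let $k<\omega$, and suppose that $a_\xi(x)$ is a one-to-one sequence of length $k$, for each $\xi\in I$ and almost every $x$. Let $O$ be a set of size $\mu$, and let $L\of k$ be such that $a_\xi(x)(l)\in O$ for all $l\in L$, all $\xi\in I$ and almost every $x$. Then there are $\xi_0<\xi_1<\cdots$ in $I$, and for each edge $\varepsilon=(v,w)$ a point $x_\varepsilon\in Z_{\xi_v\xi_w}$, such that the array
$$a_{(\varepsilon,0)}=a_{\xi_v}(x_\varepsilon),\qquad a_{(\varepsilon,1)}=a_{\xi_w}(x_\varepsilon)$$
is canonical, with every position in $L$ having constant or side kind.
\end{lemma}

\begin{proof}
Say that a position $l$ is \emph{narrow} for $\xi$ if some set of size at most $\mu$ contains $a_\xi(x)(l)$ for almost every $x$. Such a set is the union of $\cf\mu$ many sets of size less than $\mu$, and so by the completeness of $U$, one of these already suffices.

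Write $O$ as an increasing union of $\cf\mu$ many sets of size less than $\mu$. By shrinking $I$, while keeping its size $\mu^+$, we may assume the following. The set $N$ of narrow positions is the same for every $\xi\in I$. A single term $O'$ of the union contains $a_\xi(x)(l)$ for all $\xi\in I$, all $l\in L$ and almost every $x$. And there is a single infinite cardinal $\rho<\mu$ such that for each $\xi\in I$, some set $B_\xi\supseteq O'$ of size $\rho$ contains $a_\xi(x)(l)$ for all $l\in N$ and almost every $x$. Fix bijections $\beta_\xi:\rho\to B_\xi$.

From now on, I shall shrink $I$ while keeping its size $(2^\rho)^+$, which is less than $\mu$. By the $\Delta$-system lemma for sets of size $\rho$, we may assume that the $B_\xi$ form a $\Delta$-system with root $B\supseteq O'$. Since there are at most $2^\rho$ functions from $B$ to $\rho$, we may assume that $\beta_\xi^{-1}\restrict B$ does not depend on $\xi$. If $D\of\rho$ is its range, then
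\begin{equation}\label{Equation.Beta}
\beta_\xi(\iota)=\beta_\eta(\iota')\quad\text{if and only if}\quad\iota=\iota'\text{ and }(\xi=\eta\text{ or }\iota\in D).
\end{equation}
We may also assume that the set
$$N_0=\{\,l\in N\mid a_\xi(x)(l)\in B\text{ for almost every }x\,\}$$
does not depend on $\xi$. Note that $L\of N_0$.

Next, replace the narrow entries by their indices, defining
$$a^*_\xi(x)(l)=\begin{cases}\bigl(0,\beta_\xi^{-1}(a_\xi(x)(l))\bigr)&\text{if }l\in N,\\ \bigl(1,a_\xi(x)(l)\bigr)&\text{if }l\notin N.\end{cases}$$
For each $\xi$, the $k$ functions $x\mapsto a^*_\xi(x)(l)$ have distinct classes modulo $U$. Apply the $\Delta$-system lemma to these finite sets of classes, and shrink again so that each member of the root always has the same position. We obtain a set $R\of k$ such that for all $\xi<\eta$ in $I$ and almost every $x$,
\begin{equation}\label{Equation.Root}
a^*_\xi(x)(l)=a^*_\eta(x)(l')\quad\text{if and only if}\quad l=l'\in R.
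\end{equation}
Shrink each $Z_{\xi\eta}$ within $U$ so that at all its points $x$, equation~\eqref{Equation.Root} holds, and the narrow entries of $a_\xi(x)$ and $a_\eta(x)$ that lie in $B$ are exactly those at the positions in $N_0$.

Fix $\xi<\eta$ in $I$. The \emph{pattern} of a point $x\in Z_{\xi\eta}$ is the pair
$$\bigl(a^*_\xi(x)\restrict N,\ a^*_\eta(x)\restrict N\bigr),$$
and its \emph{wide entries} are the objects $a_\xi(x)(l)$ and $a_\eta(x)(l)$ for $l\notin N$. There are at most $\rho$ possible patterns. Call a pattern \emph{good} for $\xi,\eta$ if for every set $Y$ of size at most $\mu$, some $x\in Z_{\xi\eta}$ has that pattern and has no wide entry in $Y$. I claim that there is a good pattern. Otherwise, choose a counterexample for each pattern and let $Y$ be their union, which has size at most $\mu$. Every $x\in Z_{\xi\eta}$ then has a wide entry in $Y$. So some position outside $N$ is narrow for $\xi$ or for $\eta$, a contradiction.

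Assign a good pattern to each pair $\xi<\eta$. By the Erd\H os--Rado theorem $(2^\rho)^+\to(\rho^+)^2_\rho$, there are $\xi_0<\xi_1<\cdots$ in $I$ all of whose pairs are assigned the same pattern. Enumerate the edges in order type $\omega$. For each edge $\varepsilon=(v,w)$ in turn, choose $x_\varepsilon\in Z_{\xi_v\xi_w}$ with this pattern, so that its wide entries avoid both $\bigcup_{t<\omega}B_{\xi_t}$ and the wide entries of the points chosen earlier.

I claim that the resulting array is canonical, with the following kinds.
$$\begin{array}{l|ll}
 & l\in R & l\notin R\\ \hline
l\in N_0 & \text{constant} & \text{side}\\
l\in N\smallsetminus N_0 & \text{vertex} & \text{vertex-side}\\
l\notin N & \text{edge} & \text{edge-side}
\end{array}$$
By the choice of the $x_\varepsilon$, a wide entry is different from every narrow entry and from the wide entries of all other edges. Within one edge, the equalities between wide entries are given by~\eqref{Equation.Root} and the fact that each sequence is one-to-one. This verifies the last row. For $l\in N$, the entry at a flag with vertex $v$ and side $s$ is $\beta_{\xi_v}(\iota_s(l))$, where the index $\iota_s(l)$ is given by the common pattern. By~\eqref{Equation.Root}, we have $\iota_s(l)=\iota_{s'}(l')$ if and only if $l=l'$ and either $s=s'$ or $l\in R$. Also, $\iota_s(l)\in D$ if and only if $l\in N_0$. The first two rows now follow from~\eqref{Equation.Beta}.
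\end{proof}

Combining the two lemmas gives the fact about $\Pbb$ that will be needed. In the applications, $x$ will determine a witness ordinal, $p_\xi(x)$ will be a condition deciding the color that this witness gives to $\xi$, and $h_\xi(x)$ will record the decision.

\begin{theorem}\label{Theorem.Realization}
Let $H$ be a set of size at most $\mu$, and suppose that for each $\xi\in I$ we have functions $p_\xi:\Omega\to\Pbb$ and $h_\xi:\Omega\to H$. Then there are a number $m$, elements $h^0,h^1\in H$, ordinals $\xi_0<\xi_1<\cdots$ in $I$, and for each edge $\varepsilon=(v,w)$ a point $x_\varepsilon\in Z_{\xi_v\xi_w}$, with the following properties.
\begin{enumerate}
\item $h_{\xi_v}(x_\varepsilon)=h^0$ and $h_{\xi_w}(x_\varepsilon)=h^1$ for every edge $\varepsilon=(v,w)$.
\item For every $n\geq2$ with $n\notin F_m$, the conditions $p_{\xi_v}(x_\varepsilon)$ and $p_{\xi_w}(x_\varepsilon)$, for $\varepsilon=(v,w)\in E_n$, have a common extension in $\Pbb$.
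\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $H$ is disjoint from $\mu^+\cup K$. Let $a_\xi(x)$ be a listing of $p_\xi(x)$ with $h_\xi(x)$ at position $0$. Since $U$ is countably complete, for each $\xi$ the shape of $(p_\xi(x),a_\xi(x))$ is constant almost everywhere. By shrinking $I$, we may assume that this shape is the same for all $\xi$. By shrinking $Z_{\xi\eta}$, we may assume that it is the shape for both $\xi$ and $\eta$ at every point of $Z_{\xi\eta}$.

Apply lemma~\ref{Lemma.Canonization} with $O=K\cup H$, letting $L$ consist of position $0$ and the color positions. Statement (1) holds because position $0$ has constant or side kind. Let $m$ be at least as large as every first coordinate of a tuple in the shape. Since the sets $F_m$ are increasing, statement (2) follows from lemma~\ref{Lemma.Amalgamation}.
\end{proof}

\section{The failure of compactness and completeness}\label{Section.Failure}

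Let me begin with large singular cardinals, for which the forcing $\Pbb$ suffices by itself. The ultrafilter in the next theorem exists whenever there is a strongly compact cardinal $\theta$ with $\cf\mu<\theta<\mu$, since then the filter of co-bounded subsets of $\mu^+$ extends to a $\theta$-complete ultrafilter.

\begin{theorem}\label{Theorem.Large}
Suppose that $\mu$ is a singular strong limit cardinal and that $\mu^+$ carries a uniform $(\cf\mu)^+$-complete ultrafilter. For any sets $F_0\of F_1\of\cdots\of\{2,3,\ldots\}$, there is a c.c.c.\ forcing extension in which, for every $F$ in the ground model,
$$T_F\text{ has a model of type }(\mu^+,\mu)\quad\text{if and only if}\quad F\of F_m\text{ for some }m.$$
\end{theorem}

\begin{proof}
Force with $\Pbb$, which preserves cardinals by corollary~\ref{Corollary.ccc}. If $F\of F_m$, then $T_F$ has such a model by lemmas~\ref{Lemma.Translation} and~\ref{Lemma.Generic-colorings}.

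Suppose toward contradiction that $F$ is contained in no $F_m$, but that some condition $p$ forces that $\dot c$ is a coloring, with values in $\mu$, having no $n$-bypass for any $n\in F$. For $\xi<\gamma<\mu^+$, choose $p_\xi(\gamma)\leq p$ and $h_\xi(\gamma)<\mu$ such that $p_\xi(\gamma)$ forces $\dot c(\xi,\gamma)=h_\xi(\gamma)$. Apply theorem~\ref{Theorem.Realization} to the given ultrafilter, with $\Omega=I=\mu^+$ and $Z_{\xi\eta}=\{\gamma\mid\eta<\gamma<\mu^+\}$. Choose $n\in F\smallsetminus F_m$, and let $q$ be the common extension provided for $n$. Then $q\leq p$, and for each $\varepsilon=(v,w)\in E_n$ it forces
$$\dot c(\xi_v,x_\varepsilon)=h^0\qquad\text{and}\qquad\dot c(\xi_w,x_\varepsilon)=h^1.$$
Since $\dot c$ is forced to be a coloring, $h^0\neq h^1$. So $q$ forces that $\xi_0,\ldots,\xi_n$ is an $n$-bypass, a contradiction.
\end{proof}

Taking $F_m=\{n\mid 2\leq n<m\}$, we see that $(\mu^+,\mu)$ is not countably compact in the extension.

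To reach $\aleph_\omega$, we must collapse the large cardinal, and with it we lose the ultrafilter. Following Magidor and Shelah~\cite{MagidorShelah}, I shall consider a whole family of collapses at once and show that they cannot all fail.

\begin{theorem}\label{Theorem.Aleph-omega}
Assume the $\GCH$, and suppose that $\theta$ is supercompact. For any sets $F_0\of F_1\of\cdots\of\{2,3,\ldots\}$, there is a forcing extension $W_0$ satisfying the $\GCH$, with a further c.c.c.\ extension $W$ in which, for every $F$ in the ground model,
$$T_F\text{ has a model of type }(\aleph_{\omega+1},\aleph_\omega)\quad\text{if and only if}\quad F\of F_m\text{ for some }m.$$
\end{theorem}

\begin{proof}
Let $\mu=\theta^{+\omega}$, a strong limit cardinal of cofinality $\omega$, and define $\Pbb$ for this $\mu$. For each infinite cardinal $\lambda<\theta$, let
$$\Cbb_\lambda=\Col(\omega,\lambda^{+\omega})\times\Col(\lambda^{+\omega+1},{<}\theta).$$
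This product of L\'evy collapses has size $\theta$, preserves the $\GCH$, and makes $\lambda^{+\omega+1}=\aleph_1$ and $\theta=\aleph_2$. So it makes $\mu=\aleph_\omega$ and $\mu^+=\aleph_{\omega+1}$. The definition of $\Pbb$ from $e$ and the $F_m$ is absolute, and so lemma~\ref{Lemma.Generic-colorings} and corollary~\ref{Corollary.ccc} apply to it in the extension by $\Cbb_\lambda$. Thus $\Cbb_\lambda\times\Pbb$ forces the implication from right to left. It remains to find one $\lambda$ for which it forces the converse.

Suppose that there is none. Then for each $\lambda$ there are a set $F^\lambda$ contained in no $F_m$, a name $\dot c^\lambda$, and a condition $(r^\lambda,p^\lambda)\in\Cbb_\lambda\times\Pbb$ forcing that $\dot c^\lambda$ is a coloring, with values in $\mu$, having no $n$-bypass for any $n\in F^\lambda$.

Let $U$ be a normal fine $\theta$-complete ultrafilter on $\Omega=P_\theta(\mu^+)$, with ultrapower map $\mathbf j:V\to M$, so that $M$ is closed under $\mu^+$-sequences. For almost every $x$, the set $\lambda_x=x\cap\theta$ is an infinite cardinal. Let $\gamma_x=\sup x$. The functions $x\mapsto\lambda_x$ and $x\mapsto\gamma_x$ represent $\theta$ and $\gamma^*=\sup\mathbf j[\mu^+]$, respectively. By $\theta$-completeness, there is a single set $F$ with $F^{\lambda_x}=F$ for almost every $x$.

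Let $\Cbb^*$, $\dot c^*$ and $(r^*,p^*)$ be the objects of $M$ represented by the functions sending $x$ to $\Cbb_{\lambda_x}$, to $\dot c^{\lambda_x}$ and to $(r^{\lambda_x},p^{\lambda_x})$. Thus
$$\Cbb^*=\Col(\omega,\mu)\times\Col(\mu^+,{<}\mathbf j(\theta))^M.$$
The first factor has size $\mu$. In the second, every descending sequence of length less than $\mu^+$ has a lower bound, since the sequence belongs to $M$. We may therefore choose by recursion on $\xi<\mu^+$ a condition
$$\bigl((y_\xi,z_\xi),p^*_\xi\bigr)\leq(r^*,p^*)\quad\text{in }\Cbb^*\times\mathbf j(\Pbb)$$
that decides in $M$ the value of $\dot c^*(\mathbf j(\xi),\gamma^*)$, in such a way that the sequence of the $z_\xi$ is descending. There is a set $I\of\mu^+$ of size $\mu^+$ on which $y_\xi$ is constant. So the conditions $(y_\xi,z_\xi)$ for $\xi\in I$ are descending in $\Cbb^*$.

For $\xi\in I$, let the functions $r_\xi$, $p_\xi$ and $i_\xi$ represent $(y_\xi,z_\xi)$, $p^*_\xi$ and the decided value. By \L o\'s's theorem, for $\xi<\eta$ in $I$ there is a set $Z_{\xi\eta}\in U$ at every point $x$ of which:
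\begin{itemize}
\item $\eta<\gamma_x$ and $F^{\lambda_x}=F$;
\item $r_\eta(x)\leq r_\xi(x)$ in $\Cbb_{\lambda_x}$;
\item for both $\zeta=\xi$ and $\zeta=\eta$, the condition $(r_\zeta(x),p_\zeta(x))$ extends $(r^{\lambda_x},p^{\lambda_x})$ and forces $\dot c^{\lambda_x}(\zeta,\gamma_x)=i_\zeta(x)$.
\end{itemize}

Apply theorem~\ref{Theorem.Realization} to the functions $p_\xi$ and
$$h_\xi(x)=\bigl(\lambda_x,\,r_\xi(x),\,i_\xi(x)\bigr),$$
whose values lie in a set of size $\mu$. The resulting values have the form $h^0=(\lambda,r_0,i)$ and $h^1=(\lambda,r_1,j)$, with the same $\lambda$ in both, where $F^\lambda=F$ and $r_1\leq r_0$. Choose $n\in F\smallsetminus F_m$, and let $q\in\Pbb$ be the common extension provided for $n$. Then $(r_1,q)$ extends $(r^\lambda,p^\lambda)$, and for each $\varepsilon=(v,w)\in E_n$ it forces
$$\dot c^\lambda(\xi_v,\gamma_{x_\varepsilon})=i\qquad\text{and}\qquad\dot c^\lambda(\xi_w,\gamma_{x_\varepsilon})=j.$$
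As before, $i\neq j$. So this condition forces that $\dot c^\lambda$ has an $n$-bypass, contrary to $n\in F^\lambda$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let
$$A=\{2,4,6,\ldots\}\cup\{\,2k+3\mid k\in\omega\smallsetminus X\,\},$$
and let $W_0\of W$ be given by theorem~\ref{Theorem.Aleph-omega} for the finite sets $F_m=A\cap m$. I claim that $W$ is as desired.

For statement (1), let $F=\{2,4,6,\ldots\}$. The theory $T_F$ is computable. Each of its finite parts is contained in some $T_{F_m}$ and so has a model of type $(\aleph_{\omega+1},\aleph_\omega)$. But $T_F$ has no such model, since $F$ is contained in no $F_m$. By lemma~\ref{Lemma.Translation}, adding the sentence~\eqref{Equation.Size} gives a finitely satisfiable but unsatisfiable theory in $L(Q_{\omega+1})$.

For statement (2), let $\sigma_n$ be the conjunction of the finite theory $T_{\{n\}}$. It has a model of type $(\aleph_{\omega+1},\aleph_\omega)$ if and only if $n\in A$. So $k\in X$ if and only if $\neg\sigma_{2k+3}$ holds in all models of that type. By lemma~\ref{Lemma.Translation}, this happens if and only if the implication from~\eqref{Equation.Size} to $\neg\sigma_{2k+3}$ is valid in $L(Q_{\omega+1})$.

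For statement (3), the forward implication is Vaught's two-cardinal theorem. Conversely, suppose that in $W$ a countable theory $T$, coded by a real $z$, has a model of type $(\aleph_1,\aleph_0)$. The intermediate model $W_0[z]$ is an extension of $W_0$ by a countably generated c.c.c.\ complete Boolean algebra, and such an algebra has size at most $2^{\aleph_0}=\aleph_1$ in $W_0$. So $W_0[z]$ satisfies the $\GCH$, and it has the same cardinals and cofinalities as $W$. By Keisler's completeness theorem~\cite{Keisler}, the existence of a model of type $(\aleph_1,\aleph_0)$ is equivalent to a syntactic consistency statement, and so $T$ has such a model in $W_0[z]$. By Chang's theorem~\cite{Chang}, it has there a model of type $(\nu^+,\nu)$, and this model has the same type in $W$.
\end{proof}

\section{Concluding remarks}

Some large cardinal hypothesis is needed for these results, as one sees by a familiar argument from Jensen's theorems.

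\begin{observation}
If $0^\sharp$ does not exist and $\mu$ is singular, then a countable theory has a model of type $(\mu^+,\mu)$ if and only if it has one of type $(\aleph_1,\aleph_0)$.
\end{observation}

\begin{proof}
The forward implication is Vaught's theorem. For the converse, let the real $z$ code a theory with a model of type $(\aleph_1,\aleph_0)$. As above, it has such a model in $L[z]$. By the covering lemma, $\mu$ is singular in $L[z]$ and its successor there is the true $\mu^+$. Since $L[z]$ satisfies the $\GCH$ and $\square_\mu$, Jensen's transfer theorem~\cite{Jensen} provides a model of type $(\mu^+,\mu)$ in $L[z]$, and this has the same type in $V$.
\end{proof}

The two classical hypotheses at a singular cardinal are the square principle and the $\GCH$, and the models of this article give up more than the first. The forcing $\Pbb$ adds $\mu^+$ many reals, because the sequences of values that it assigns to the triples $(0,k,\gamma)$, for $k<\omega$, are distinct for distinct infinite $\gamma$. So the main theorem shows that $\ZFC$ proves neither countable compactness nor completeness for $L(Q_{\omega+1})$, granting the consistency of a supercompact cardinal, but it does not settle the following.

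\begin{question}
Can the pair $(\mu^+,\mu)$ fail to be countably compact when $\mu$ is a singular strong limit cardinal? In particular, does the $\GCH$ imply that $L(Q_{\omega+1})$ is countably compact, or that its validities are computably enumerable?
\end{question}

\end{document}
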